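# Classification and Galois conjugacy of regular embeddings of primitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite graphs whose automorphism groups are primitive on vertices. Leaving aside the Cartesian powers of 14 known sporadic graphs, we show that such a graph has an orientably regular embedding if and only if it is a Cayley graph for a characteristically simple group, with a generating set forming one cycle of an automorphism. When the number of vertices is a prime power there are no exceptions, and we classify all the embeddings. Those of any one graph form a single orbit of ${\rm Gal}\,\overline{\bf Q}$, and we find their number and their minimal field of definition. This settles the open cases of generalised Paley graphs and ternary merged Hamming graphs. We also construct infinitely many examples whose orders are not prime powers.

**MSC classification:** Primary 20B25, secondary 05C10, 05C25, 14H57, 20B15.

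**Keywords:** Orientably regular map, primitive group, Cayley map, Galois group.

## 1 Introduction

An embedding of a graph in an oriented surface is *orientably regular* when any arc can be carried to any other by an orientation-preserving automorphism of the map. The problem of finding all such embeddings of a graph has mostly been studied one family at a time. The answer is known for complete graphs [Big, JJ], complete bipartite graphs [J3], cubes [CCDKNW], merged Johnson graphs [J2] and Hamming graphs [J4].

Call a graph *primitive* if its automorphism group is primitive on vertices. Complete graphs, and the Hamming graphs $H(d,q)$ with $q>2$, are primitive, and they behave alike. Embeddings exist only for prime power orders, they are Cayley maps for a vector space, and they are all Galois conjugate [J4, JSW]. Here we determine how far this pattern extends to arbitrary primitive graphs.

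Apart from the Cartesian powers of finitely many graphs, a primitive graph has an orientably regular embedding only if the Cayley construction provides one (Theorem 2.1). The group involved need not be abelian, so the order need not be a prime power. When it is a prime power the whole pattern persists: any one embedding yields all the others by Galois conjugation (Theorems 2.2 and 2.3). We deduce solutions of two problems left open by Jones, on generalised Paley graphs [J5] and on merged Hamming graphs with $q=3$ [J4].

Maps whose *own* automorphism groups are primitive or quasiprimitive on vertices are treated in [J5, JLSW, JM]. Our hypothesis concerns only the graph, and the group of the map is often imprimitive. The closest earlier result is that of Liebeck and Praeger [LP] on graphs with an almost simple arc-transitive group. We rely on it for the almost simple case, and our main work lies in the other types of primitive group. Several of the results we quote depend on the classification of finite simple groups.

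## 2 Construction of the maps

Graphs are finite, simple and connected, with at least three vertices. A graph $\Gamma$ of valency $k$ has an orientably regular embedding if and only if ${\rm Aut}\,\Gamma$ has a subgroup $G$ which is regular on arcs and has a cyclic vertex stabiliser $X=G_v$ [GNSS]. The embedding is determined by $G$ and a generator $x$ of $X$. We have $G=\langle x,y\rangle$, where the involution $y$ reverses an edge at $v$.

We call $\Gamma$ *rotational* over a group $N$ if it is the Cayley graph of $N$ for a generating set $S=S^{-1}$ which is a single cycle of some $x\in{\rm Aut}\,N$. One can then take $G=N{:}\langle x\rangle$, obtaining a balanced Cayley map [SS]. In this case the Cartesian power $\Gamma^d$ is rotational over $N^d$, by means of the automorphism $(a_1,\dots,a_d)\mapsto(a_d^x,a_1,\dots,a_{d-1})$.

The theorem of Liebeck and Praeger [LP] is as follows. *Let $A\le{\rm Aut}\,\Gamma$ be almost simple, and suppose that $\Gamma$ has an embedding admitting an arc-transitive core-free subgroup $G$ of $A$. Unless $A$ and $G$ have socles $A_n$ and $A_{n-1}$, the graph $\Gamma$ is complete, or a Johnson graph $J(n,2)$, or one of 14 further graphs.* We call these 14 graphs *sporadic*.

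**Theorem 2.1** *Let $\Gamma$ be a primitive graph which is not a Cartesian power $\Gamma_0^d$ $(d\ge1)$ of a sporadic graph. Then $\Gamma$ has an orientably regular embedding if and only if it is rotational over a characteristically simple group. In that case one of the following holds, where $A={\rm Aut}\,\Gamma$:*

*(a) $A$ is affine, and $\Gamma$ is rotational over its socle;*

*(b) $\Gamma\cong H(d,q)$ for some $d\geq 1$ and some prime power $q$;*

*(c) $A$ has simple or compound diagonal type, and $\Gamma$ is rotational over a power of some $PSL_2(q)$;*

*(d) $A$ has twisted wreath type, and $\Gamma$ is rotational over its socle.*

Here groups with two minimal normal subgroups are counted among the diagonal types. The proof is given in §5.

For elementary abelian groups the construction takes a familiar explicit form (see [DYL], for instance). Let $p$ be prime, and let $f\in F_p[t]$ be monic of degree $n$ with $f(0)\ne0$. In the ring $V=F_p[t]/(f)$, let $S$ be the set of powers of $t$, and put $k=|S|$. Suppose that $-1\in S$ and $k\ge2$. Then $S$ defines a Cayley graph $\Gamma(f)$, and
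$$x:a\mapsto ta,\qquad y:a\mapsto 1-a$$
define an orientably regular embedding ${\cal M}(f)$ of it. The face valency $m$ is the order of $a\mapsto 1-ta$, and the Euler characteristic is $p^n(1-k/2+k/m)$.

For $j\in{\bf Z}_k^*$, let $f_j$ be the characteristic polynomial of multiplication by $t^j$ on $V$. Replacing $x$ with $x^j$ is Wilson's operation $H_j$, and it gives an embedding ${\cal M}(f_j)$ of the same graph. Define the subgroup
$$J(f)=\{j\in{\bf Z}_k^*\mid f_j=f\}.$$

**Theorem 2.2** *Let $\Gamma$ be a primitive graph of prime power order with an orientably regular embedding. Then $\Gamma\cong\Gamma(f)$ for some $f$, and its orientably regular embeddings are the maps ${\cal M}(f_j)$, $j\in{\bf Z}_k^*$. Up to isomorphism there are $\phi(k)/|J(f)|$ of them.*

**Theorem 2.3** *These embeddings form a single orbit of ${\rm Gal}\,\overline{\bf Q}$. Their minimal field of definition is the subfield of the cyclotomic field ${\bf Q}(\zeta_k)$ fixed by $J(f)$.*

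These are proved in §6 and §7.

## 3 Examples

**(a)** If $f$ is irreducible then $\Gamma(f)$ is a generalised Paley graph. It is primitive, and $J(f)=\langle p\rangle$. By Theorem 2.2 its only orientably regular embeddings are the $\phi(k)/n$ generalised Paley maps, which answers the question left open in [J5]. The Hamming maps correspond to $f(t)=g(t^d)$, where $g$ is the minimal polynomial of a generator of $F_q^*$.

**(b)** Let $k$ be even, let $J\le{\bf Z}_k^*$, and choose a prime $p\equiv1$ mod $(k)$ and an element $\zeta\in F_p$ of order $k$. Put $f=\prod_{j\in J}(t-\zeta^j)$, so that $J(f)=J$. The automorphisms $t\mapsto t^j$ $(j\in J)$ of $V$ preserve $S$ and are transitive on the eigenspaces of $x$, so $\Gamma(f)$ is primitive. Thus the fields arising in Theorem 2.3 are precisely the abelian number fields.

**(c)** Let $T=SL_2(q)$ with $q=2^e\ge4$, and identify a Sylow $2$-subgroup $U$ with $F_q$. The diagonal group $T^q{:}AGL_1(q)$ acts primitively on the functions $F_q\to T$ modulo left multiplication by constants, with point stabiliser $T\times AGL_1(q)$. Let $u$ be the identity function $F_q\to U$.

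The $T$-orbit $S$ of $u$ is equivalent to the set of non-zero vectors in $F_q^2$. The translations in $AGL_1(q)$ fix $S$ pointwise, and $F_q^*$ acts on it as the group of scalars. Hence $S$ is a suborbit, and $C_{q+1}\times F_q^*$ is a cyclic group acting regularly on it. This group normalises the regular subgroup $T^{q-1}$ indexed by $F_q^*$, in which $S$ is a set of involutions. We obtain a primitive graph which is rotational over $T^{q-1}$. For $q=4$ it has order $60^3$ and valency $15$.

**(d)** Embed the Janko group $T=J_1$ in $P=A_{1463}$ by its primitive action on involutions. Every overgroup of $T$ in $P$ is primitive of square-free composite degree, hence almost simple. So the identity map of $T$ extends to no larger subgroup, and the twisted wreath product $N{:}P$ is primitive [Bad].

Let $\tau\in T$ be the point fixed by $A_{1462}$. The function $at\mapsto\tau^t$ $(a\in A_{1462},\ t\in T)$ is an involution in the base group $N$, fixed by $A_{1462}$. A $1463$-cycle is transitive on its $P$-orbit. This gives a primitive graph which is rotational over a power of $J_1$.

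**(e)** Some exception is needed in Theorem 2.1. The group $J_2.2$ is primitive on the $1008$ subgroups generated by elements of class $5A$. Joining those which commute gives an arc-transitive graph of valency $12$. In the action of $J_2.2$ of degree $100$ (see [CCNPW]), the arc stabiliser $5^2{:}4$ is regular, while the vertex stabiliser contains an element of order $12$ with a fixed point. So the subgroup $U_3(3){:}2$ of index $100$ is regular on arcs, with vertex stabiliser $C_{12}$. However, no characteristically simple group has order $1008$.

## 4 Preliminaries for the classification

By a *cycle subgroup* of a permutation group we mean a regular cyclic subgroup $X$. If $B$ is a block of an invariant partition, then the blocks are the orbits of the unique subgroup $X_B\le X$ of order $|B|$. We need the following result, due to Feit and completed by Jones [J1].

**Theorem 4.1** *A primitive group $L$ of degree $c$ with a cycle subgroup is one of the following:*

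- *a subgroup of $AGL_1(c)$, with $c$ prime;*
- *$S_c$, or $A_c$ with $c$ odd;*
- *a group between $PGL_d(q)$ and $P\Gamma L_d(q)$, with $c=(q^d-1)/(q-1)$;*
- *$PSL_2(11)$ or $M_{11}$ with $c=11$, or $M_{23}$ with $c=23$.*

*Its cycle subgroups are all conjugate, except possibly when $L=A_c$ with $c\ge9$, or $L=P\Gamma L_2(8)$.*

If $L$ has a non-abelian socle $T$, then each cycle subgroup is self-centralising in ${\rm Aut}\,T$. For automorphisms induced by $S_c$ this follows from regularity. The others are exceptional automorphisms of $A_6$, outer automorphisms of $PSL_2(11)$ and dualities of $PSL_d(q)$, and none of these centralises a cycle subgroup.

The next lemma is close to results of Li and Praeger [LiP].

**Lemma 4.2** *Let $T$ be a non-abelian simple transitive group, normalised by a regular cyclic group $X$. Then $T$ acts on some system of blocks as the socle of a group in Theorem 4.1. The kernel $Y$ of $X$ on this system centralises $T$, and the stabiliser $T_1$ of a block acts on that block as $Y$ does.*

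*Proof.* Take a system of maximal blocks for $TX$. The kernel of $TX$ on it meets $T$ trivially, so it centralises $T$. On a block, $T_1$ is transitive and commutes with the regular abelian group $Y$, so the two groups agree there. $\square$

**Lemma 4.3** *Let a cyclic group act transitively on $O_1\times\dots\times O_r$, preserving the product decomposition, where each $|O_i|\ge2$. Then each of its cycles on the factors has length $1$, or consists of two factors of size $2$. The products over different cycles have coprime sizes.*

*Proof.* Consider a cycle of $c$ factors of size $a$. After identifying these factors, the $c$-th power of a generator acts diagonally on their product. So some orbit has length at most $ca$, giving $a^c\le ca$. Finally, a cyclic group is transitive on a product of invariant sets only if their sizes are coprime. $\square$

From now on $\Gamma$ has an orientably regular embedding, with $G$, $X$, $x$, $y$ and $v$ as in §2. We let $A$ be a vertex-primitive group with $G\le A\le{\rm Aut}\,\Gamma$. Primitivity implies that $\Gamma$ is not bipartite.

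**Lemma 4.4** *The group $X$ is faithful on every orbit $\Sigma\ne\{v\}$ of $A_v$.*

*Proof.* Suppose that a subgroup $P\le X$ of prime order fixes $\Sigma$ pointwise. For each vertex $w$, let $P_w$ be the unique subgroup of this order in $G_w$, and let $\Sigma(w)$ be the corresponding orbit of $A_w$. Then $P_w$ fixes each $w'\in\Sigma(w)$, so $P_w=P_{w'}$. The orbital digraph of $\Sigma$ is connected by primitivity, so $P$ fixes every vertex, which is absurd. $\square$

## 5 Proof of Theorem 2.1

By the O'Nan–Scott Theorem [LPS], $A$ is affine, almost simple, of simple diagonal type or of twisted wreath type, or else it has a product action as described before Proposition 5.3.

**Proposition 5.1** *If $A$ is almost simple then $\Gamma$ is complete or sporadic. If in addition its order is a prime power, then it is complete.*

*Proof.* Let $T$ be the socle of $A$, so that $T_v\neq1$. We first note that $T_v$ is not cyclic. Otherwise a non-trivial Sylow subgroup $R$ of $T_v$ has $N_A(R)=A_v$, by maximality. Then $R$ is a Sylow subgroup of $T$, central in its normaliser, against Burnside's transfer theorem.

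Thus $G$ is core-free and [LP] applies. By [J2], no primitive merged Johnson graph has an orientably regular embedding. This leaves the case where $T=A_n$ and $G$ has socle $A_{n-1}$. If $n=6$ then the order of $\Gamma$ divides $120$, so it is $6$, $10$ or $15$, and $\Gamma$ is complete or a merged Johnson graph.

Let $n\neq6$, and let $u=v^y$. Since $A=GA_{uv}$, both $A_{uv}$ and $A_v$ are transitive on the $n$ points. Moreover $A_v\cap A_{n-1}\le X$ is cyclic. This excludes the imprimitive maximal subgroups of $A$ as possibilities for $A_v$. It also excludes the non-affine primitive ones, by the first paragraph and the O'Nan–Scott Theorem, and the affine ones of dimension greater than $1$. So $n$ is prime and $A_v\le AGL_1(n)$. The subgroup $C_n$ is then characteristic in $A_{uv}$, and hence normal in $\langle A_v,y\rangle=A$, a contradiction.

If the degree is a prime power then, by Guralnick's theorem [Gur], $A$ is doubly transitive or $T=PSU_4(2)$ has degree $27$. In the latter case $k=16$ or $10$. Now ${\rm Aut}\,T$ has no element of order $16$ or $15$, whereas $k=10$ would give $|G|=270$ and hence an element of order $15$. $\square$

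**Proposition 5.2** *If $A$ has simple diagonal type, with socle $N=T^\Omega$, then $T\cong PSL_2(q)$ and $\Gamma$ is rotational over $T^{|\Omega|-1}$.*

*Proof.* The vertices are the functions $u:\Omega\to T$ modulo left multiplication by constants, with $v$ the class of the constants. We have
$$D:=N_v={\rm Inn}\,T\le A_v\le{\rm Aut}\,T\times{\rm Sym}\,\Omega .$$
Either $A_v$ is primitive on $\Omega$ or $|\Omega|=2$. Hence any two points of $\Omega$ are separated by some neighbour $u$ of $v$.

Normalise a neighbour $u$ to take the value $1$, and let $B$ be its $D$-orbit. Then $D_u$ is the centraliser of the values of $u$. By Lemma 4.2, applied to $D$ and $X_B$, it contains the commutator subgroup $T_1'$. Among the groups in Theorem 4.1, $T_1'$ has a non-trivial centraliser in $T$ only for $T=PSL_2(q)$ on the projective line. Here $q=p^e\ge4$, and $T_1'$ is a self-centralising Sylow $p$-subgroup $U\cong F_q$.

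Thus $u$ takes its values in $U$, we have $D_u=U$, and the group $Y$ of Lemma 4.2 has order
$$h=(q-1)/\gcd(2,q-1)\ge2 .$$
Since $Y$ centralises $D$, it lies in ${\rm Sym}\,\Omega$. Each $\eta\ne1$ in $Y$ acts on $u$ as an element of $T_1\setminus U$ does, so in additive notation $u\circ\eta=\lambda u+c$ with $\lambda\neq1$. This applies to every neighbour. As the neighbours separate points, $\eta$ fixes at most one point of $\Omega$.

If some such $\eta$ fixes a point $i$, then $X$ fixes $i$. It then normalises the regular subgroup $T^{\Omega\setminus\{i\}}$, and we are done. So assume that $Y$ is semiregular on $\Omega$. We will show that $G\ge N$, which is impossible since $D$ is not cyclic.

First we show that $X\cap D\ne1$. Choose a prime $r$ dividing $(q+1)/\gcd(2,q-1)$, so that $r$ is coprime to $ph$. Let $z=(\alpha,\pi)\in X_B$ have order $r$. The group $X_B/Y$ is a cycle subgroup of $P\Gamma L_2(q)$, so $\alpha$ is inner by Theorem 4.1 (when $q=8$, because $\alpha$ is a cube). Hence $\pi$ lies in $A_v$, centralises $D$, and preserves each $D$-orbit of neighbours. The centraliser of $D$ on such an orbit has order $h$, so $\pi$ fixes every neighbour $u$. Thus $u\circ\pi=u+c$, and $c=0$ since $r\ne p$. By separation $\pi=1$, so $z\in D$.

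Now let $O\subseteq\Omega$ be non-empty and $G$-invariant, so that $n=|O|$ is a multiple of $h$. The group $G$ is transitive on the $|T|^{n-1}$ classes of functions $O\to T$. Let $N_O$ be the intersection of the group induced there with $T^O$. Then
$$|T^O:N_O|\ \text{ divides }\ |{\rm Aut}\,T|\cdot n!\,.\tag{1}$$
We draw two conclusions.

(i) *$N_O$ is not a subdirect product isomorphic to $T^b$ with $b\le n/2$.* Some prime $\ell\ge5$ divides $|T|$ but not $|{\rm Out}\,T|$. So (1) would give $n-b-1\le(n-1)/4$, forcing $n=2$ and $q=5$. The orbits of $N_O$ then correspond to the $A_5$-classes in a coset of $A_5$ in $S_5$. These have unequal sizes, which is impossible for a normal subgroup of a transitive group.

(ii) *If $O$ is an orbit, then $N_O$ projects onto each factor.* Otherwise the projections all have the same index $I\ge5$, and $I^n$ divides $|{\rm Aut}\,T|\,n!$. If an odd prime $\ell$ divides $I$, then
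$$\ell^{(n+1)/2}\le|{\rm Aut}\,T|_\ell\le(q+1)e.$$
If $I$ is a power of $2$, then
$$2^{2n+1}\le|{\rm Aut}\,T|_2\le2(q+1)e.$$
Both are false for $n\ge h$. (For $q=4,5,9$, use the values $|{\rm Aut}\,T|=120,120,1440$.)

A subdirect product of copies of $T$ is a direct product of diagonal subgroups. So (i) and (ii) give $N_O=T^O$ for each orbit $O$. The projection of $G\cap N$ to $T^O$ is therefore normal. It is also $G$-invariant, and it contains the image of $z$, so it equals $T^O$.

If $G\cap N\ne N$, a diagonal subgroup must therefore link two orbits $O$ and $O'$. The projection of $G\cap N$ to $T^{O\cup O'}$ is then a product of $|O|=|O'|$ diagonal subgroups. This product is self-normalising, so it equals $N_{O\cup O'}$, against (i). $\square$

In the remaining case the vertex set is $\Delta^d$ with $d\ge2$, and $A\le A^*\wr S_d$ is transitive on coordinates. The group $A^*$, induced on $\Delta$ by the stabiliser of a coordinate, is primitive of almost simple or simple diagonal type. The socle of $A$ is $N=({\rm soc}\,A^*)^d$.

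**Proposition 5.3** *In this case $\Gamma\cong\Gamma_0^d$, where $\Gamma_0$ is an $A^*$-invariant graph on $\Delta$ having an orientably regular embedding whose group lies in $A^*$.*

*Proof.* Take $v=(\delta,\dots,\delta)$, so that $N_v=R^d$, where $R=({\rm soc}\,A^*)_\delta$ fixes only $\delta$. The *support* of a neighbour $u$ is the set $I$ of coordinates in which it differs from $v$. Its $N_v$-orbit is a product $B=\prod_{i\in I}O_i$ of non-trivial $R$-orbits, and Lemma 4.3 applies to $X_B$. We will show that $|I|=1$.

Suppose that $X_B$ has at least two cycles on $I$. Let $P\le X_B$ have prime order dividing the size of the product over one cycle, and let $i$ lie in another. Let $u_i$ be the vertex which agrees with $u$ at $i$ and with $v$ elsewhere. By coprimality, $P$ fixes $u_j$ for every $j\in I$ with $|O_j|=|O_i|$. Since $X$ is transitive on neighbours, every vertex in the $A_v$-orbit of $u_i$ is an image of such a $u_j$ under $X$. So $P$ fixes this orbit pointwise, against Lemma 4.4.

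Thus if $|I|>1$ then $I=\{i,j\}$, with $|O_i|=|O_j|=2$, and $X_B\cong C_4$ transposes $i$ and $j$. The supports are $2$-cycles of $X_B$, so distinct supports are disjoint. The stabiliser $X_I$ of $I$ is regular on the neighbours with support $I$. Its order is $4b$ with $b$ odd, since $X_B$ is not contained in its subgroup of index $2$ fixing $i$.

As $R$ has an orbit of length $2$, it is not simple, so $A^*$ is almost simple. The subgroup $O^2(R)$ fixes all $R$-orbits of length $2$. These define a connected $A^*$-invariant graph on $\Delta$, and adjacent points have the same subgroup $O^2(R)$. So this subgroup is trivial and $R$ is a $2$-group.

In the list of almost simple primitive groups with solvable stabilisers [LZ], the socle has a $2$-group as its point stabiliser only when it is $PSL_2(q)$, with $q=9$ or $q$ a Fermat or Mersenne prime. Hence $A^*_\delta$ is a $2$-group, and $b=1$. But then $A^*_\delta$ preserves $O_i$, whereas a primitive group with a subdegree $2$ is dihedral. This is a contradiction.

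So $|I|=1$. Invariance under $N$, and transitivity on coordinates, now give $\Gamma\cong\Gamma_0^d$. Each edge lies in a unique fibre isomorphic to $\Gamma_0$. The stabiliser in $G$ of a fibre is therefore regular on its arcs, with a cyclic vertex stabiliser. $\square$

We can now prove Theorem 2.1. Rotational graphs have orientably regular embeddings by §2. Conversely, suppose that $\Gamma$ has one, and take $A={\rm Aut}\,\Gamma$.

If $A$ is affine or of twisted wreath type, its socle is regular and is normalised by $X$. This gives (a) or (d). Otherwise, by Proposition 5.3, $\Gamma$ is a Cartesian power of a graph $\Gamma_0$ to which Proposition 5.1 or 5.2 applies. In the second case we obtain (c). In the first case $\Gamma_0$ is a complete graph $K_q$. Then $q$ is a prime power by [Big], and $K_q$ is rotational over $F_q$, giving (b). $\square$

## 6 Proof of Theorem 2.2

Suppose that $\Gamma$ has prime power order. By §5, including the last part of Proposition 5.1, either ${\rm Aut}\,\Gamma$ is affine or $\Gamma\cong H(d,q)$ with $q>2$.

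In either case $\Gamma$ is a Cayley graph for a vector space $V$ over $F_p$, with a spanning set $S=-S$. Moreover, the group $A_0$ of all linear automorphisms of $V$ preserving $S$ is irreducible. We may assume that $G\le A=V{:}A_0$. For Hamming graphs this follows from [J4, Theorem 2.1], which says that their orientably regular embeddings are the Hamming maps. We take $v=0$, so $X$ is a cycle subgroup of $A_0$ on $S$.

**Lemma 6.1** *In any $A_0$-invariant partition of $S$ with blocks $B$ of size greater than $1$, each block has sum $0$. If $p\nmid|B|$ then $X_B$ fixes only $0$ in $V$.*

*Proof.* The block sums span a submodule fixed pointwise by $X_B\ne1$, so they vanish. Hence $\sum_{g\in X_B}g=0$ on $V$. $\square$

**Proposition 6.2** *We have $G=V{:}X$.*

*Proof.* Let $E=G\cap V$. Let $\overline G=\langle x,\sigma\rangle$ be the image of $G$ in $A_0$, where $\sigma$ is the linear part of $y$. The index $|\overline G:X|=|V:E|$ is a power of $p$.

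Suppose that $p$ is odd. Some power of $x$ negates one element of $S$, and hence all of them, so $-1\in X$. Since $X$ contains a Sylow $2$-subgroup of $\overline G$, the central element $-1$ is the only involution in $\overline G$. Thus $\sigma\in X$ and $E=V$.

Now let $p=2$. Choose a minimal $A_0$-invariant partition of $S$ with blocks $B$ of size $c>1$, allowing $B=S$. Let $L\ge X_B$ be the kernel of $A_0$ on this partition.

We claim that $c$ is odd. Lemma 6.1 gives $c\ne2$. If $c$ is even then, by Theorem 4.1, the group induced by $L$ on $B$ is $S_c$ or contains $PSL_d(q)$ with $q$ odd and $d$ even. In both cases it has a subgroup $R$ of odd order which fixes a point $s$ and is transitive on $B\setminus\{s\}$. In the first case take a $(c-1)$-cycle. In the second, extend the transvections with centre $s$ by a group of odd order inducing a Singer cycle on the lines through $s$.

Take a linear form on the span of $B$ with value $1$ at $s$, and average it over $R$. The result has value $1$ at $s$ and is constant on $B\setminus\{s\}$. By Lemma 6.1 it is identically $1$ on $B$. So the span of $B$ has a trivial quotient as an $L$-module. However, $L$ is a non-trivial normal subgroup of $A_0$, so $V$ is a completely reducible $L$-module with no non-zero fixed vector. This proves the claim. Put $Y=X_B$; by Lemma 6.1 it fixes only $0$.

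The group $\overline G$ is the product of a cyclic group and a $2$-group, so it is solvable by the Kegel–Wielandt theorem. Let $Q=O_2(\overline G)$. The Fitting subgroup of $\overline G/Q$ has odd order, so it lies in the abelian group $XQ/Q$. Being self-centralising, it equals $XQ/Q$. Thus $XQ$ is normal in $\overline G$, of index at most $2$. Index $2$ would make $\Gamma$ bipartite, so $\overline G=XQ$.

The $Q$-orbits on $S$ are the orbits of a $2$-subgroup of $X$, so each meets $B$ at most once. Hence $[Q,Y]\le Q\cap L=1$, and $Y$ is central in $\overline G$. Then $EY$ is normal in $G$, and the Frattini argument gives $G=EN_G(Y)$. Since $Y$ fixes only $0$, we have $N_G(Y)=X$. So $E$ is transitive, and $E=V$. $\square$

Each embedding is therefore isomorphic to ${\cal M}(f)$, where $f$ is the characteristic polynomial of $x$. It remains to compare the choices of $X$. Cycle subgroups of a permutation group need not be conjugate in general (see [Pal]), but here irreducibility forces them to be.

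**Proposition 6.3** *The cycle subgroups of $A_0$ are all conjugate.*

*Proof.* There is a unique finest decomposition $V=V_1\oplus\dots\oplus V_b$ with $S\subseteq\bigcup V_i$. It gives $A_0=A_1\wr S_b$, with $A_1$ irreducible on $V_1$. A generator $x$ of a cycle subgroup is determined up to conjugacy by the class of $x^b$ in $A_1$. Every unit modulo $k/b$ lifts to a unit modulo $k$, so it is enough to treat $A_1$. We may thus assume that $S$ is *indecomposable*, that is, $b=1$.

*Step 1. A normal subgroup $L$ of $A_0$ which acts on each of its orbits as a cyclic group is semiregular on $S$.*

Such a group is abelian, and its order is coprime to $p$ since $O_p(A_0)=1$. The subgroups of a given prime order in these cyclic groups define an invariant partition of $S$. By Lemma 6.1, every character of $L$ in the span of an orbit $sL$ therefore has kernel exactly $L_s$. So distinct stabilisers $L_s$ would decompose $S$. The stabilisers are thus all equal, and hence trivial.

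Let $Z$ be the intersection of all the cycle subgroups, and let $C$ be its centraliser in $A_0$. Both are normal, and $C$ contains every cycle subgroup. We use bars for the action on the set $\overline S$ of $Z$-orbits. By Step 1, $\overline C=C/Z$. We may assume that $|\overline S|>1$.

Consider a minimal $A_0$-invariant partition of $\overline S$, with blocks $\overline B$ of size $c>1$. Let $B\subseteq S$ be the union of the $Z$-orbits in $\overline B$, and let $W$ be the kernel of $C$ on this partition. The stabiliser of $\overline B$ in $A_0$ induces a group from Theorem 4.1.

*Step 2. If this group is solvable, then it is $S_4$. In that case $O_2(\overline W)$ has order $4$, and its preimage in $C$ has centre $Z$.*

The solvable possibilities are $S_4$ and the subgroups of $AGL_1(c)$. Let $L$ consist of the elements of $W$ which act on every $\overline B$ as translations. Then $L$ is normal in $A_0$ and transitive on each $B$. The group $\overline L$ is elementary abelian, and commutators in $L$ define an alternating form on it.

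The kernel $\Lambda_B$ of $\overline L$ on $\overline B$ is totally isotropic, of index $c$, and these kernels intersect trivially. The generator $x$ preserves the form and permutes the kernels transitively. It also fixes an element $w\in\overline{X_B}\cap\overline L$ of prime order, which lies in no $\Lambda_B$.

Suppose that the centre of $L$ is larger than $Z$. It is then transitive on $B$, so $L$ acts on $B$ as a regular abelian group.

- If $c$ is prime, this group is induced by $X_B$. By Step 1, $L=X_B$ for every cycle subgroup $X$, contrary to the definition of $Z$.
- If $c=4$, then $O_2(L)\neq1$, so $p$ is odd and $-1\in Z$. Now $W$ induces $S_4$ on $\overline B$. The coprime action of a $3$-element splits the group induced by $L$ on $B$ as $Z\times C_2^2$. Its characteristic subgroup $C_2^3$ is then normalised by an $8$-cycle on one of its orbits. But $AGL_3(2)$ has no element of order $8$.

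So $L$ has centre $Z$, the form is non-degenerate, and $|\overline L|\le c^2$.

If $c$ is prime, $x$ acts on $\overline L\cong F_c^2$ as a transvection fixing $w$. The kernels $\Lambda_B$ are then all the lines except $\langle w\rangle$. So $\langle w\rangle=\overline{X_B}$ is independent of $X$, again contrary to the definition of $Z$.

Finally, suppose that $c=4$ and $|\overline L|=16$. Each $\Lambda_B$ is dual to $\overline L/\Lambda_B$, on which $W$ acts naturally as $S_3$. Since the kernels are not all equal, $\overline L$ is a sum of two copies of this module. It has exactly three proper non-zero submodules.

A generator $g$ of $X_B$ acts on $\overline L$ as an involution, and its fixed vectors lie in these three submodules. The one containing $w$ is not a kernel $\Lambda_B$, so $x$ transposes the other two. The number of blocks is therefore even, and $g\in\langle x^2\rangle$. But $x$ acts on $\overline L$ within the normaliser $S_3\times S_3$ of the image of $W$, where every square has odd order. This contradiction shows that $|\overline L|=4$.

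*Step 3. The minimal normal subgroups.*

Let $\overline N\le\overline C$ be a minimal normal subgroup of $\overline{A_0}$, with preimage $N$ in $C$. Choose a minimal partition refining its orbits. By Step 2, the group induced by $W$ on $\overline B$ has trivial centraliser there. Since the stabiliser of $\overline B$ in $\overline N$ is transitive on $\overline B$, the groups $\overline N$ and $\overline W$ cannot commute. Hence $\overline N\le\overline W$. So the orbits of $\overline N$ are the blocks $\overline B$, and on each of them it induces the socle.

If $\overline N$ is abelian, it is the group of order $4$ in Step 2. Otherwise $N$ is a central product of $Z$ and some quasisimple groups. Each element of $S$ is moved by just one of these, because a perfect subgroup of $C$ preserving a $Z$-orbit fixes it pointwise. The elements moved by the different quasisimple factors span independent subspaces, since the product of these factors fixes only $0$. By indecomposability, $\overline N$ is simple.

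Let $N_1,\dots,N_r$ be all the subgroups $N$ obtained in this way, with block sizes $c_i$ and kernels $W_i$. Each is non-abelian with centre $Z$. Their partitions are minimal and distinct, so the $c_i$ are pairwise coprime. At most one $N_i$ is solvable, so they commute with each other. The centraliser of $N_1\cdots N_r$ in $C$ is $Z$, for otherwise it would contain some $N_i$.

The automorphisms of $N_i$ fixing $Z$ pointwise form a subgroup of ${\rm Aut}\,\overline{N_i}$, or of $S_4$ in the solvable case. In this group the subgroup $\overline X_i\le\overline X$ of order $c_i$ is self-centralising, by the remark after Theorem 4.1. Hence
$$\overline X=\overline X_1\times\dots\times\overline X_r,\qquad \overline S=\overline B_1\times\dots\times\overline B_r .$$
The group $\overline{W_i}$ contains $\overline X_i$. It acts faithfully and doubly transitively on the $i$-th factor, and trivially on the others. It is therefore enough to prove that the cycle subgroups of each $\overline{W_i}$ are conjugate.

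*Step 4. The exceptions in Theorem 4.1 do not arise.*

Suppose that $\overline{W_i}$ is $A_c$ with $c\ge9$, or $P\Gamma L_2(8)$ with $c=9$. Let $T=N_i'$. The stabiliser in $T$ of a $Z$-orbit lies in the commutator subgroup of its stabiliser in $W_i$, so it fixes this orbit pointwise. Thus $T$ is simple, and $S=B_0\times S'$ with $|B_0|=c$, where $T$ acts on the first factor and $Z$ on the second.

In both cases the permutation module $F_pB_0$ has at most one non-trivial simple quotient $M$. This is the quotient by the constants, it occurs only if $p\nmid c$, and it is absolutely irreducible [Mor]. Now $V$ is a completely reducible $T$-module without non-zero fixed vectors. It is therefore the quotient of $M\otimes F_pS'$ by a submodule of the form $M\otimes V'$. So the whole of ${\rm Sym}\,B_0$ acts linearly on $V$, and lies in $W_i$. This gives $\overline{W_i}=S_c$, a contradiction. $\square$

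By Propositions 6.2 and 6.3, every orientably regular embedding of $\Gamma$ is isomorphic to some ${\cal M}(f_j)$.

The subgroup $V$ is the normal closure in $G$ of $y$ if $p=2$, and of $yx^{k/2}$ if $p$ is odd. So the pair $(x,y)$ determines the characteristic polynomial of $x$ on $V$. Thus ${\cal M}(f_i)\cong{\cal M}(f_j)$ if and only if $f_i=f_j$. This proves Theorem 2.2. $\square$

## 7 Galois conjugacy

A map on a compact oriented surface determines a Belyĭ pair defined over $\overline{\bf Q}$, so ${\rm Gal}\,\overline{\bf Q}$ acts on such maps. We now prove Theorem 2.3, by comparing this action with Wilson's operations as in [JSW].

Let $\gamma\in{\rm Gal}\,\overline{\bf Q}$. By the branch cycle argument [Vol], ${\cal M}(f)^\gamma$ is orientably regular with the same group $G$. Its generators $x'$ and $y'$ are conjugate to $x^j$ and $y$, where $j\in{\bf Z}_k^*$ is the value of the cyclotomic character at $\gamma$. (Some conventions give the inverse value, which does not affect the argument.)

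We may assume that $x'=x^j$. Then $y'$ has the form $a\mapsto w-a$ for some $w\in V$. Since $x'$ and $y'$ generate $G$, the element $w$ generates $V$ as a module, so it is a unit. Conjugation by multiplication by $w^{-1}$ fixes $x'$ and sends $y'$ to $y$. Hence
$${\cal M}(f)^\gamma\cong{\cal M}(f_j).$$

Every $j\in{\bf Z}_k^*$ arises from some $\gamma$, so by Theorem 2.2 the embeddings of $\Gamma$ form one orbit. The stabiliser of ${\cal M}(f)$ is the preimage of $J(f)$, so the field of moduli is ${\bf Q}(\zeta_k)^{J(f)}$. A regular Belyĭ pair can be defined over its field of moduli [CH], which completes the proof. $\square$

In particular, these maps are reflexible if and only if $-1\in J(f)$. They are defined over $\bf Q$ if and only if the graph has just one orientably regular embedding.

## 8 Merged Hamming graphs

For a non-empty set $K\subseteq\{1,\dots,d\}$, the graph $H(d,q)_K$ joins two words of length $d$ when their Hamming distance lies in $K$. The case $q\ge4$ is settled in [J4], using a classification of subschemes of the Hamming scheme which was not available for $q=3$. The results of §6 allow us to do without it.

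**Theorem 8.1** *The graph $H(d,3)_K$ has an orientably regular embedding if and only if $K=\{1\}$, or $K=\{1,\dots,d\}$, or $d=2$ and $K=\{2\}$.*

*Proof.* The graphs listed are isomorphic to $H(d,3)$ or $K_{3^d}$, so they have such embeddings. For the converse, let $\Gamma=H(d,3)_K$ have one, with $d\ge3$ and $\Gamma$ not complete. We must show that $K=\{1\}$.

Let $V=F_3^d$, and let $S$ be the set of vectors with weights in $K$. The group $A_0$ contains the absolutely irreducible reflection group $R=C_2\wr S_d$, so $\Gamma$ is primitive.

We first check that $A_0$ has a cycle subgroup. If ${\rm Aut}\,\Gamma$ is affine, its socle meets the self-centralising $3$-group $V$ non-trivially, so by irreducibility it equals $V$. Otherwise $\Gamma$ is a Hamming graph. If $s,s'\in S$ lie in different maximal cliques through $0$, then $0,s,s+s',s'$ is a square. So translations preserve all the coordinate directions, and the maximal cliques through $0$ are subspaces with direct sum $V$. In either case $A_0$ has a cycle subgroup.

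A reflection cannot move a direct summand of dimension greater than $1$ to another summand. Nor can it be a Kronecker product of two matrices of size greater than $1$. By Clifford's theorem, every non-abelian normal subgroup of $A_0$ is therefore absolutely irreducible. For the same reason, if $S$ is decomposable then the summands are lines, so $|S|=2d$ and $K=\{1\}$.

Suppose that $S$ is indecomposable, and use the notation of Proposition 6.3. If $Z=X$ then $A_0$ has a cyclic commutator subgroup, whereas $R$ does not. So $N_1$ exists and is absolutely irreducible. This forces $r=1$ and $Z=\{\pm1\}$. Thus $A_0$ is doubly transitive on the pairs $\pm s$.

If $A_0$ contains transvections, they generate an irreducible subgroup. By McLaughlin's theorem [McL] this is $SL_d(3)$ or $Sp_d(3)$. Both are transitive on non-zero vectors, making $\Gamma$ complete. So $A_0$ contains no transvections.

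Let $w\mapsto w-\psi(w)a$ be a reflection in $A_0$, and let $\rho$ be one of the roots $e_i$ or $e_i\pm e_j$ of $R$. Then $\psi(\rho)=0$ if and only if $a\cdot\rho=0$, since otherwise the square of the product of the two reflections is a transvection. It follows that $\psi$ is a multiple of $w\mapsto a\cdot w$. So all the reflections in $A_0$ are orthogonal. They generate an absolutely irreducible normal subgroup, and hence $A_0$ preserves the scalar product up to sign.

By double transitivity, either every two independent vectors in $S$ are orthogonal or no two are. We now consider the possible weights $j\in K$.

- If $j\ge4$, changing one, two or three signs in a vector of weight $j$ gives scalar products $j-2$, $j-4$ and $j-6$, both zero and non-zero.
- If $j=2$, compare $e_1+e_2$ with $e_1-e_2$ and with $e_1+e_3$.
- If $j=3<d$, compare $e_1+e_2+e_3$ with $e_1-e_2+e_4$ and with $e_1+e_2-e_3$.
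- If $d=3$ and $K=\{1,3\}$, compare $e_1$ with $e_2$ and with $e_1+e_2+e_3$.

Each of these cases gives a contradiction. Only $d=3$ with $K=\{3\}$ remains. Here $|S|=8$, while $A_0=C_2\times S_4$ has no element of order $8$. $\square$

Two questions are not settled here. We have not decided whether a proper Cartesian power of a sporadic graph can have an orientably regular embedding. In cases (c) and (d) of Theorem 2.1 we have characterised the graphs, but we have not shown that *every* orientably regular embedding of them is a balanced Cayley map.
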